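\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Connecting flops of Calabi--Yau threefolds]
{Connecting flops of Calabi--Yau threefolds via Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32, 14D06, 14E30, 14G05}

\begin{abstract}
We show that any two Calabi--Yau threefolds of Picard number at least three which differ by an elementary flop are connected by projective flat deformation, with only one singular fiber, which is reduced and Cohen--Macaulay. This is false for Picard number two. As an application we connect, in one family, ten birational rigid Calabi--Yau threefolds of distinct homotopy types. For an arbitrary birational pair of Picard number at least eight, we show that the only obstruction comes from the real K\"ahler cones, and that this obstruction does occur.
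\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a smooth simply-connected complex projective threefold with trivial canonical bundle. We write $\rho(X)$ for its Picard number. Some threefolds are \emph{connected by projective flat deformation} if they all occur as fibers of one flat family $\mathcal X\subset\PP^N\times B$ over a connected scheme $B$.

Huybrechts \cite{Hu} proved that birational hyperk\"ahler manifolds are deformation equivalent. For Calabi--Yau threefolds, a flop may change even the topological type \cite{Fr}. Following Lee's examples of Picard number one \cite{Le}, Lee and Oguiso \cite{LO} found that singular fibers can repair this in one case: Beauville's rigid threefold and one of its flops are not homeomorphic, but are connected by projective flat deformation. We are not aware of a later result on this question for general birational pairs.

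The purpose of this note is to find out how far this form of Huybrechts' theorem holds. Our main result is the following:

\begin{theorem}\label{main}
Let $X_1,\dots,X_n$ be Calabi--Yau threefolds with birational morphisms onto the same normal projective threefold $\overline X$, where $\rho(\overline X)\ge2$. Assume that $n=2$ or $\rho(X_1)\ge4$. Then:
\begin{enumerate}
\item $X_1,\dots,X_n$ are connected by projective flat deformation.
\item The base can be taken to be the union of the coordinate axes in $\mathbf A^n$, in such a way that the fibers over the $i$-th axis minus the origin are isomorphic to $X_i$, and the fiber over the origin is reduced and Cohen--Macaulay.
\end{enumerate}
In particular, (1) and (2) hold for any two Calabi--Yau threefolds with $\rho\ge3$ which differ by an elementary flop.
\end{theorem}

Here a flop $X\to\overline X\leftarrow Y$ is \emph{elementary} if $\rho(\overline X)=\rho(X)-1$. Every birational map of Calabi--Yau threefolds is a composition of such flops \cite{Ko1}. So any two birational Calabi--Yau threefolds with $\rho\ge3$ are joined by a \emph{chain} of families as in (2), all of whose smooth fibers are birational to them. Theorem \ref{main} also gives a stronger form of \cite[Theorem 0.1]{LO}:

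\begin{theorem}\label{ten}
There are ten birational rigid Calabi--Yau threefolds, including the pair of \cite{LO}, whose real cohomology rings are pairwise non-isomorphic, and which are connected by one family as in Theorem \ref{main} (2).
\end{theorem}

As in \cite{Le} and \cite{LO}, the starting point is numerical. The Hilbert polynomial of an ample divisor $H$ is $(H^3/6)k^3+(c_2\cdot H/12)k$. By Hartshorne's connectedness theorem \cite{Ha}, $X$ and $Y$ are therefore connected by projective flat deformation if and only if the equations
\begin{equation}\label{key}
u^3=v^3,\qquad c_2(X)\cdot u=c_2(Y)\cdot v
\end{equation}
have a solution in ample $\QQ$-divisors $u$ on $X$ and $v$ on $Y$ (\cite[Theorem 0.3]{LO}). For large Picard number we can drop the rationality, with no assumption on how $X$ and $Y$ are related:

\begin{theorem}\label{real}
Let $X$ and $Y$ be Calabi--Yau threefolds with $\rho(X),\rho(Y)\ge3$ and $\rho(X)+\rho(Y)\ge16$, for instance a birational pair with $\rho\ge8$. Then they are connected by projective flat deformation if and only if \eqref{key} has a solution in real K\"ahler classes.
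\end{theorem}

One would like all birational pairs to be connected. This is false, for two different reasons:

\begin{theorem}\label{counter}
\begin{enumerate}
\item There are Calabi--Yau threefolds with $\rho=2$, differing by an elementary flop, which are not connected by projective flat deformation, although \eqref{key} has a solution in K\"ahler classes.
\item There are birational Calabi--Yau threefolds with $\rho=9$ for which \eqref{key} has no solution in K\"ahler classes.
\end{enumerate}
\end{theorem}

By (1), the bounds $\rho(\overline X)\ge2$ and $\rho\ge3$ in Theorem \ref{main} are optimal. By (2), the chain above cannot always be replaced by one family. We do not know whether the conclusion of Theorem \ref{real} holds for all birational pairs with $3\le\rho\le7$, nor whether there are rigid pairs as in Theorem \ref{counter}.

We freely use the following standard facts on Calabi--Yau threefolds. The K\"ahler cone is the real ample cone. For a K\"ahler class $u$ we have $c_2\cdot u>0$ by Yau's theorem, and the quadratic form $y\mapsto u\cdot y^2$ has signature $(1,\rho-1)$. Birational Calabi--Yau threefolds have the same Hodge numbers. The flop of a $(-1,-1)$-curve $C$ changes $x^3$ into $x^3-(x\cdot C)^3$ (\cite{Fr}).

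Section \ref{toy} proves Theorem \ref{counter} (1), which also shows what has to be done in general. Section \ref{cubic} supplies the arithmetic. We prove Theorems \ref{main} and \ref{real} in Section \ref{connect}, Theorem \ref{ten} in Section \ref{rigid}, and Theorem \ref{counter} (2) in Section \ref{nine}.

\section{Toy example: two small resolutions of a quintic}\label{toy}

We use a standard determinantal flop (cf.\ \cite{BCLR}). Let $q_0,q_1$ be general quadratic forms and $g_0,g_1$ general cubic forms on $\PP^4$. Put
\begin{align*}
\overline X&=\{q_0g_1-q_1g_0=0\}\subset\PP^4,\\
X&=\{sq_0+tq_1=sg_0+tg_1=0\}\subset\PP^4\times\PP^1,\\
Y&=\{\sigma q_0+\tau g_0=\sigma q_1+\tau g_1=0\}\subset\PP(\OO_{\PP^4}\oplus\OO_{\PP^4}(1)),
\end{align*}
where $\sigma,\tau$ are fiber coordinates and $\sigma/\tau$ has degree one. By Bertini's theorem, $X$ and $Y$ are smooth. Their projections to $\overline X$ are isomorphisms except over the $36$ points $q_0=q_1=g_0=g_1=0$, where the fibers are $\PP^1$. By the Lefschetz theorem, $X$ is a Calabi--Yau threefold with $\rho=2$. Hence so is $Y$.

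Let $H$ be the hyperplane class of $\PP^4$. On both threefolds, $H^3=5$ and $c_2\cdot H=50$. A general fiber $F$ of $X\to\PP^1$ is a K3 surface of degree $6$. So, for $u=xH+yF$,
$$u^3=5x^3+18x^2y,\qquad c_2(X)\cdot u=50x+24y .$$
The divisor $E=\{\tau=0\}$ on $Y$ is the quartic del Pezzo surface $q_0=q_1=0$. Thus $E^3=K_E^2=4$ and $c_2(Y)\cdot E=c_2(E)-K_E^2=4$, and $A=H+E$ is trivial on $E$. It follows that $A^3=9$ and $c_2(Y)\cdot A=54$. So, for $v=aA-eE$,
$$v^3=9a^3-4e^3,\qquad c_2(Y)\cdot v=54a-4e .$$
If $v$ is ample, then restriction to $E$ and to a contracted curve gives $0<e<a$. Eliminating $y$ from \eqref{key}, we obtain the plane cubic
\begin{equation}\label{plane}
8e^3-6ex^2=18a^3-81ax^2+65x^3 .
\end{equation}
It has the point $x=a=e=1$, which is $u=v=H$. Near this point there are real solutions
$$x=1,\quad a=1+\epsilon,\quad e=1-\tfrac32\epsilon+O(\epsilon^2),\quad y=\tfrac52\epsilon+O(\epsilon^2).$$
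For small $\epsilon>0$, both $u=H+yF$ and $v=aH+(a-e)E$ are K\"ahler, as $F$ and $E$ are ample over $\overline X$. To exclude rational solutions, we need:

\begin{lemma}\label{rank}
The only affine rational point of $\eta^2=\xi(\xi^2+9\xi-135)$ is $(0,0)$.
\end{lemma}

\begin{proof}
We use descent by $2$-isogeny \cite[Chapter III]{ST}. For the curve $\eta^2=\xi(\xi^2+\alpha\xi+\beta)$, let $\Gamma(\alpha,\beta)\subset\QQ^*/\QQ^{*2}$ be the image of the descent homomorphism. It contains $\beta$. Each of its elements is represented by a squarefree divisor $\delta$ of $\beta$ such that
$$N_\delta=\delta m^4+\alpha m^2n^2+(\beta/\delta)n^4$$
is a square for some coprime integers $m,n$. The rank $r$ of our curve satisfies $2^{r+2}=|\Gamma(9,-135)|\cdot|\Gamma(-18,621)|$.

The group $\Gamma(9,-135)\subset\langle-1,3,5\rangle$ contains $-15$. Consider
$$N_{-1}=-m^4+9m^2n^2+135n^4,\qquad N_5=5m^4+9m^2n^2-27n^4 .$$
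Both are $2$ modulo $3$ if $3\nmid m$, and both have $3$-adic valuation $3$ if $3\mid m$. Also $N_3=3m^4+9m^2n^2-45n^4$ is always $3$ modulo $4$. So this group has order $2$.

For $\Gamma(-18,621)$, the form $N_\delta$ is negative definite if $\delta<0$. So the group lies in $\langle3,23\rangle$, and it contains $69$. The number $N_3=3m^4-18m^2n^2+207n^4$ has $3$-adic valuation $1$ if $3\nmid m$, and $N_3/9\equiv2 \pmod 3$ if $3\mid m$. So this group also has order $2$, and $r=0$.

The curve has good reduction at $7$ and $11$, with $10$ and $16$ points respectively. Hence its torsion group has order $2$.
\end{proof}

Put $p=a-x$ and $z=3a+2e-5x$. Then \eqref{plane} becomes
$$z(4x-3a+2e)^2=45p^3+9p^2z-3pz^2 .$$
A rational solution with $p\ne0$ has $z\neq0$, and then
$$\xi=45p/z,\qquad\eta=45(4x-3a+2e)/z$$
contradicts Lemma \ref{rank}. So $a=x$, and \eqref{plane} reads $(e-a)(2e+a)^2=0$. This is incompatible with $0<e<a$, and Theorem \ref{counter} (1) is proved.

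Here the wall between the two ample cones gave a rational point on a cubic, with real ample solutions arbitrarily close to it. These could not be approximated by rational ones because the cubic was an elliptic curve. We shall see that this difficulty disappears for cubics of higher dimension.

\section{Rational points on cubic hypersurfaces}\label{cubic}

We recall two results.

\begin{theorem}[Koll\'ar \cite{Ko2}]\label{kollar}
A geometrically irreducible cubic hypersurface over $\QQ$ of dimension at least $2$, which is not a cone and has a rational point, is unirational over $\QQ$.
\end{theorem}

\begin{theorem}[Heath-Brown \cite{HB}]\label{hb}
A cubic form over $\QQ$ in at least $14$ variables has a non-trivial rational zero.
\end{theorem}

Let $G$ be a cubic form over $\QQ$ and let $r(G)$ be the maximal rank of its Hessian matrix. Note that $G$ cannot be written in fewer than $r(G)$ linear forms. Let $S$ be the projective hypersurface $G=0$, let $S^\circ\subset S$ be the locus $dG\ne0$, and let $\Omega$ be the closure of $S^\circ(\QQ)$ in $S^\circ(\RR)$ for the real topology. For smooth cubic surfaces, statements like the next one go back to Swinnerton-Dyer \cite{SD}. Our cubics may be singular, so we give a proof.

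\begin{proposition}\label{dense}
\begin{enumerate}
\item If $r(G)\ge4$, then $\Omega$ is a union of connected components of $S^\circ(\RR)$.
\item If $r(G)\ge14$, then $\Omega$ contains every $P\in S^\circ(\RR)$ such that the Hessian of $G$ at $P$, restricted to $\ker dG_P$, is indefinite of rank at least $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $G$ is reducible over $\CC$. As $r(G)\ge4$, $S$ is the union of a hyperplane and an irreducible quadric, both defined over $\QQ$. Rational points are dense in the real hyperplane. They are dense in the smooth real locus of the quadric as soon as it has a smooth rational point. This gives (1). In (2) the quadric has rank at least $13$, so by Meyer's theorem it has a smooth rational point if it has a smooth real point. Thus $\Omega=S^\circ(\RR)$.

Now let $G$ be irreducible over $\CC$. Then $S$ is a cone, possibly with empty vertex, over a cubic $S'$ over $\QQ$ which is not a cone and has dimension at least $r(G)-2$. In (1) we may assume that $\Omega\neq\emptyset$, so that $S'(\QQ)\ne\emptyset$. In (2) the latter holds by Theorem \ref{hb}. By Theorem \ref{kollar}, $S$ is unirational over $\QQ$. A dominant map from an affine space is generically a submersion. Hence the rational points in the interior of $\Omega$ are Zariski dense in $S$.

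Call a line \emph{transversal} if it meets $S$ in exactly three distinct points; these lie in $S^\circ$. For $Q,Q'\in S$ spanning a transversal line, let $\tau_Q(Q')$ be the third point. It depends continuously on $(Q,Q')$ and is rational if $Q,Q'$ are. So it lies in $\Omega$ if $Q,Q'$ do. A general line through a point $P\in S^\circ(\RR)$ is transversal. Thus there is a point $R$ in the interior of $\Omega$ such that $PR$ is transversal.

(1) Let $P\in\Omega$. Then $\tau_R(P)\in\Omega$. Take a rational point $Q$ so close to $\tau_R(P)$ that $QP$ is transversal and $\tau_Q(P)$ is in the interior of $\Omega$. The involution $\tau_Q$ is defined over $\QQ$ and identifies a neighborhood of $P$ with a neighborhood of $\tau_Q(P)$. So $P$ is in the interior of $\Omega$. Hence $\Omega$ is open and closed.

(2) The hypothesis on $P$ is open. So by (1) we may replace $P$ by a nearby point.

{\it Claim.} We may assume that some real line $\ell\not\subset S$ meets $S$ at $P$ with multiplicity $3$.

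In affine coordinates centered at $P$, the tangent hyperplane section has an equation $f_2+f_3=0$, with $f_i$ homogeneous of degree $i$ and $f_2$ indefinite of rank at least $3$. If there is no such line, then $f_3$ vanishes on the real zeros of $f_2$, so $f_2$ divides $f_3$. The tangent hyperplane then contains a linear space $\Lambda\subset S$ of codimension one in $S$. There are only finitely many such spaces in $S$. For otherwise they would cover $S$, and one passing through $P$ would force $\operatorname{rank}f_2\le2$. So the hyperplanes containing one of them form finitely many pencils. The Gauss map has rank $\operatorname{rank}f_2\ge3$ at $P$, so the tangent hyperplane at a general nearby real point is in none of these pencils. This proves the Claim.

Choose $R$ for this $P$ as above. The plane spanned by $\ell$ and $R$ cuts $S$ in a real cubic curve $C$, which is smooth at $P$ and $R$ because $PR$ is transversal. It is irreducible and reduced, since it meets $\ell$ only at the smooth point $P$. The smooth real points of $C$ lie in $S^\circ$. They form a Lie group with at most two components, with the flex $P$ as origin. For general $R_1,R_2\in C(\RR)$ near $R$, the point $\tau_{R_1}(R_2)=-R_1-R_2$ lies both in $\Omega$ and in the identity component. By (1), $P\in\Omega$.
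\end{proof}

\section{Connecting birational Calabi--Yau threefolds by projective flat deformation}\label{connect}

In this section we prove Theorems \ref{main} and \ref{real}.

\subsection{Construction of ample divisors}\

For Calabi--Yau threefolds $X$ and $Y$, let $G_{X,Y}$ be the cubic form $u^3-v^3$ on the hyperplane
$$\{(u,v)\mid c_2(X)\cdot u=c_2(Y)\cdot v\}\subset H^2(X,\QQ)\oplus H^2(Y,\QQ).$$
This hyperplane contains pairs of ample classes. At a pair of K\"ahler classes, the Hessian of $u^3-v^3$ on the whole direct sum is non-degenerate of signature $(\rho(Y),\rho(X))$. Therefore
\begin{equation}\label{hess}
r(G_{X,Y})\ge\rho(X)+\rho(Y)-2 .
\end{equation}

\begin{proposition}\label{ample}
Under the assumptions of Theorem \ref{main}, there are ample $\QQ$-divisors $H_i$ on $X_i$ such that $H_i^3$ and $c_2(X_i)\cdot H_i$ do not depend on $i$.
\end{proposition}

\begin{proof}
Let $N$ be the space of numerical classes of $\QQ$-Cartier $\QQ$-divisors on $\overline X$. We regard it as a subspace of each $H^2(X_i,\QQ)$. If $\rho(X_i)=\rho(\overline X)$, then no curve is contracted and all $X_i$ are isomorphic to $\overline X$. So we may assume that $\rho(X_i)\ge3$.

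For an ample Cartier divisor $D$ on $\overline X$, Kawamata--Viehweg vanishing gives
$$h^0(\overline X,D)=\chi(X_i,D)=D^3/6+c_2(X_i)\cdot D/12 .$$
So the $c_2(X_i)$ all restrict to the same linear form $c$ on $N$. As $\dim N\ge2$, there is $w\in N\setminus\{0\}$ with $c(w)=0$. For a general ample $D\in N$ we have
$$D^2\cdot w\ne0 .$$
Indeed, otherwise $D^2\cdot w=D\cdot w^2=0$ for all $D\in N$, and $w=0$ by the Hodge index theorem.

{\it The case $n=2$.} Put $G=G_{X_1,X_2}$. Then $r(G)\ge4$ by \eqref{hess}, and $(D,D)$ is a rational zero of $G$. Choose ample classes $A_i$ on $X_i$ with $c_2(X_1)\cdot A_1=c_2(X_2)\cdot A_2$, and consider the equation
$$G(D+sw+\epsilon A_1,\;D+\epsilon A_2)=0 .$$
The derivative with respect to $s$ at $s=\epsilon=0$ is $3D^2\cdot w\ne0$. So $(D,D)$ is a smooth zero, and there is a real solution $s=s(\epsilon)$ which tends to $0$ with $\epsilon$. For small $\epsilon>0$ both entries are K\"ahler, being sums of a nef class and an ample class. By Proposition \ref{dense} (1), rational zeros are dense among the real zeros near $(D,D)$. Since ampleness is an open condition, we obtain a rational zero $(H_1,H_2)$ with both $H_i$ ample.

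{\it The case $\rho(X_i)\ge4$.} If $c=0$, then $X_i$ has a birational contraction whose polarization is orthogonal to $c_2$. By Oguiso's classification (\cite{Og2}, see also \cite[Section 3]{OS}), there are only two such simply-connected Calabi--Yau threefolds, of Picard numbers $36$ and $24$. So the $X_i$ are all isomorphic and there is nothing to prove.

Otherwise we may assume that $c(D)\ne0$. Put $t=D^3/c(D)^3$ and
$$G_i(u)=u^3-t\,(c_2(X_i)\cdot u)^3,\qquad u\in H^2(X_i,\QQ).$$
Fix ample classes $A_i$ on $X_i$. The Hessian determinant of $G_i$ at $A_i$ is a polynomial in $t$ which does not vanish at $t=0$. Moreover $t$ is not constant when $D$ moves in the direction $w$. So, after moving $D$, we have $r(G_i)=\rho(X_i)\ge4$ for all $i$. Now $D$ is a rational zero of $G_i$, at which the derivative in the direction $w$ is $3D^2\cdot w\neq0$. As before, $G_i$ has K\"ahler zeros $D+s_i(\epsilon)w+\epsilon A_i$ arbitrarily near $D$, and hence a rational ample zero $H_i$. Rescale it so that $c_2(X_i)\cdot H_i=1$. Then $H_i^3=t$ for all $i$.
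\end{proof}

\subsection{Construction of the central fiber}\

The next result replaces Hartshorne's theorem. It uses the standard passage from filtrations of a section ring to test configurations (see \cite{BHJ}).

\begin{proposition}\label{limit}
Let $L$ be a very ample divisor on a Calabi--Yau threefold $Z$. There is a reduced Cohen--Macaulay subscheme $Z_0\subset\PP^N$, depending only on the Hilbert polynomial of $L$, and a flat family in $\PP^N\times\mathbf A^1$ whose fiber over $0$ is $Z_0$ and whose other fibers are isomorphic to $Z$.
\end{proposition}

\begin{proof}
Put $R_k=H^0(Z,kL)$, $R=\bigoplus R_k$ and $d=L^3$. By Kodaira vanishing, the Hilbert polynomial determines all $\dim R_k$, and $H^1(kL)=H^2(kL)=0$ for all $k\in\ZZ$. Choose $x_1,x_2,x_3\in R_1$ cutting out $d$ reduced points $p_1,\dots,p_d$, and $x_0\in R_1$ vanishing at none of them. Let $V_j\subset\CC^d$ be the image of $R_j$ under evaluation of $f/x_0^j$ at these points, and put $h_j=\dim V_j$. Then $V_j\subset V_{j+1}$. The Koszul complex of $x_1,x_2,x_3$, the above vanishing, and $H^3((j-3)L)=0$ for $j\geq 4$ give
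\begin{equation}\label{hvec}
\sum_j h_jT^j=(1-T)^3\sum_k(\dim R_k)T^k,\qquad h_j=d\ \text{ for }j\ge4 .
\end{equation}
Coordinates which are independent on $V_j$ remain so on $V_{j+1}$. Hence we can number the points so that each $V_j$ projects isomorphically onto the first $h_j$ coordinates.

Let $A\subset\prod_{i=1}^d\CC[s_i]$ be the graded subring spanned by $1$ and the $s_i^j$ with $j\ge1$ and $i\le h_j$. It is generated by those with $j\le7$. It is reduced of dimension one, hence Cohen--Macaulay. So
$$Z_0=\operatorname{Proj}A[x],\qquad x=(x_1,x_2,x_3),$$
is reduced and Cohen--Macaulay. By \eqref{hvec}, $A[x]$ depends only on the Hilbert polynomial, and $\dim A[x]_k=\dim R_k$.

Put $a_i=7d+1-i$, so that $7d=a_1>\dots>a_d>6d$. For $f\in R_k$, let
$$\nu(f)=\max_i\,a_i\,(k-\operatorname{ord}_{p_i}f).$$
The spaces $R_{k,n}=\{f\in R_k\mid \nu(f)\le n\}$ form a multiplicative filtration of $R$. Let $\operatorname{gr}R$ be the associated graded ring.

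{\it Claim.} $\operatorname{gr}R\simeq A[x]$.

Use $x_l/x_0$ ($l=1,2,3$) as local coordinates at each $p_i$. Send $f\in R_{k,n}$ to the element of $\prod_i\CC[s_i^{\pm1},x]$ whose $i$-th entry is $s_i^{n/a_i}$ times the Taylor term of order $k-n/a_i$ of $f/x_0^k$ at $p_i$. This entry is understood to be $0$ if the order is not a non-negative integer. The kernel is $R_{k,n-1}$, and the maps are compatible with products. They give an injective homomorphism of bigraded rings $\operatorname{gr}R\to\prod_i\CC[s_i^{\pm1},x]$, where $s_i$ has bidegree $(1,a_i)$ and $x_l$ has bidegree $(1,0)$. The image contains $x_1,x_2,x_3$.

Let $1\le j\le7$ and $i\le h_j$. There is $f\in R_j$ with value $1$ at $p_i$ and $0$ at $p_1,\dots,p_{i-1}$. We have $a_{i'}(j-1)\le6dj<a_ij$ for $i'<i$, and $a_{i'}j<a_ij$ for $i'>i$. So $\nu(f)=a_ij$, and the class of $f$ maps to $s_i^j$. Thus the image contains $A[x]$, and it equals $A[x]$ by comparing dimensions. This proves the Claim.

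The Rees algebra $\mathcal R=\bigoplus_{k,n}R_{k,n}t^n$ is flat over $\CC[t]$, with $\mathcal R/t\mathcal R=A[x]$ and $\mathcal R[t^{-1}]=R[t^{\pm1}]$. Fix $m$ such that $A[x]_m$ generates the $m$-th Veronese subring of $A[x]$, and embed $Z_0$ by the monomial basis of $A[x]_m$. By the Claim, only $n\ge0$ occur in $\mathcal R$. So, by induction on $n$, bihomogeneous lifts of this basis generate the $m$-th Veronese subring of $\mathcal R$ over $\CC[t]$. They embed $\operatorname{Proj}\mathcal R$ in $\PP^N\times\mathbf A^1$ as required.
\end{proof}

\subsection{Synthesis}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying the $H_i$ of Proposition \ref{ample} by one sufficiently divisible integer, we get very ample divisors with the same Hilbert polynomial. Proposition \ref{limit} gives $n$ morphisms from $\mathbf A^1$ to the Hilbert scheme of $\PP^N$, all sending $0$ to $[Z_0]$. They glue to a morphism from the union of the coordinate axes in $\mathbf A^n$. The pull back of the universal family has the required properties.
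\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The condition is clearly necessary. Conversely, let $P$ be a zero of $G=G_{X,Y}$ which is a pair of K\"ahler classes. By \eqref{hess}, $r(G)\ge14$; in particular $G$ has no multiple factor. On any subspace of codimension at most $2$ in $H^2(X,\RR)\oplus H^2(Y,\RR)$, the Hessian at a pair of K\"ahler classes has at least $\rho(Y)-2$ positive and $\rho(X)-2$ negative eigenvalues. So it is indefinite of rank at least $12$ there.

If $dG_P=0$, it follows that $G$ takes both signs in every neighborhood of $P$. Its real zero set then has codimension one there, and so contains smooth points. Hence we may assume that $dG_P\ne0$. By Proposition \ref{dense} (2), $P$ is a limit of rational zeros. Those close to $P$ are ample solutions of \eqref{key}.
\end{proof}

\section{Topological difference between ten rigid threefolds}\label{rigid}

In this section we prove Theorem \ref{ten}. We first recall the threefolds of Beauville \cite{Be} and Oguiso \cite{Og1}.

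Let $\zeta=e^{2\pi\sqrt{-1}/3}$, let $E=\CC/\ZZ[\zeta]$, and let $\Phi\subset E$ be the set of the three fixed points of $\zeta$. Let $\widetilde A$ be the blow-up of $E^3$ at $\Phi^3$, with exceptional divisors $\widetilde E_p$. Beauville's rigid Calabi--Yau threefold is $X_\emptyset=\widetilde A/\langle\zeta\rangle$. Let $E_p\simeq\PP^2$ be the image of $\widetilde E_p$. For $t\in\Phi^2$, the curve $\{t\}\times E$ gives a $(-1,-1)$-curve $l_t\subset X_\emptyset$, and these nine curves are disjoint. The fibers of $X_\emptyset\to B=E^2/\langle\zeta\rangle$ are elliptic curves, except for the nine sets $l_t\cup\bigcup_{k\in\Phi}E_{(t,k)}$.

The $\zeta$-invariant part of $H^2(E^3,\RR)$ is the space of Hermitian $3\times3$ matrices $M$. We normalize it so that the fibers of the three projections are the diagonal matrix units. Write $x=(M,m)\in H^2(X_\emptyset,\RR)$ for the class which pulls back to $M-\sum m_p\widetilde E_p$. Then
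$$x^3=2\det M-\frac13\sum_pm_p^3,\qquad
\lambda_t(x):=x\cdot l_t=\frac13\Big(M_{33}-\sum_{k\in\Phi}m_{(t,k)}\Big).$$

The class with $M=\operatorname{diag}(0,0,3)$ and all $m_p=1$ has degree $0$ on the $l_t$ and positive degree on every other curve in a fiber over $B$. By the relative base point free theorem, it defines a birational morphism $X_\emptyset\to\overline X$ over $B$, with $\overline X$ normal and projective, which contracts exactly the $l_t$. As $\overline X$ maps onto the surface $B$, we have $\rho(\overline X)\ge2$.

For $T\subset\Phi^2$, let $X_T\to\overline X$ be obtained by flopping the $l_t$ with $t\in T$. The transform of $\sum_{t\notin T}E_{(t,0)}-\sum_{t\in T}E_{(t,0)}$ is ample over $\overline X$. So $X_T$ is projective, and it is a rigid Calabi--Yau threefold with $\rho=36$. The pair of \cite{LO} is $X_\emptyset$ and $X_{\Phi^2}$. Theorem \ref{main} applies to any collection of the $X_T$. Taking one $T$ of each cardinality $0,\dots,9$, we see that Theorem \ref{ten} follows from:

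\begin{proposition}
The classes $x\in H^2(X_T,\RR)$ for which the quadratic form $y\mapsto x\cdot y^2$ has rank one span exactly $27-3|T|$ lines.
\end{proposition}

\begin{proof}
Identify $H^2(X_T,\RR)$ with $H^2(X_\emptyset,\RR)$. For $x=(M,m)$ and $y=(N,n)$, we have on $X_T$
$$x\cdot y^2=\frac23\operatorname{tr}(M\operatorname{adj}N)-\frac13\sum_pm_pn_p^2-\sum_{t\in T}\lambda_t(x)\lambda_t(y)^2 .$$
Suppose that this form has rank one.

In a unitary basis with $M=\operatorname{diag}(\mu_1,\mu_2,\mu_3)$, the trace is $\sum_i\mu_i(N_{jj}N_{kk}-|N_{jk}|^2)$, where $\{i,j,k\}=\{1,2,3\}$. This has rank at least $4$ if $M\ne0$. On the subspace $n=0$, the remaining terms together have rank at most one. Hence $M=0$.

On the subspace $N=0$, the form is a direct sum of nine ternary forms indexed by $t$. For $t\in T$, put $\sigma=\sum_km_{(t,k)}$. The matrix of the corresponding form is proportional to $\operatorname{diag}(9m_{(t,k)})-\sigma J$, where all entries of $J$ are $1$. Its rank is at most one. If $\sigma\ne0$, its diagonal entries must equal its off-diagonal entries $-\sigma$. Then all $m_{(t,k)}$ vanish, a contradiction. So $\sigma=0$. Then at most one $m_{(t,k)}$ is non-zero, and hence none is.

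What remains is $-\frac13\sum m_pn_p^2$, summed over $p\notin T\times\Phi$. So $x$ is a multiple of $E_p$ for one of these $27-3|T|$ points. Conversely, each such $E_p$ gives a form of rank one.
\end{proof}

\section{A birational pair of Picard number nine}\label{nine}

In this section we prove Theorem \ref{counter} (2). It follows from:

\begin{theorem}\label{gap}
There are birational Calabi--Yau threefolds $X$ and $Y$ with $\rho=9$ such that, for all K\"ahler classes $u$ on $X$ and $v$ on $Y$,
$$\frac{u^3}{(c_2(X)\cdot u)^3}>\frac1{5615}>\frac1{7840}>\frac{v^3}{(c_2(Y)\cdot v)^3}.$$
\end{theorem}

\subsection{Construction of $X$ and $Y$}\

Let $U$ be the blow-up of $\PP^4$ at $8$ general points, with hyperplane class $H$ and exceptional divisors $E_i$. Put $\kappa=-K_U=5H-3\sum E_i$. Let $\mathcal C$ be the set of the proper transforms of the $28$ lines through two of the points and of the $8$ rational normal quartics through seven of them. Note that $\kappa\cdot C=-1$ for $C\in\mathcal C$. We use the following known facts.

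\begin{itemize}
\item[(a)] (Casagrande--Codogni--Fanelli \cite[Proposition 1.6, Lemma 5.18]{CCF}, after Mukai.) The blow-up $\widehat U$ of $U$ along these $36$ disjoint curves has exceptional divisors $\PP^1\times\PP^2$ with normal bundle $\OO(-1,-1)$. Contracting them onto $\PP^2$ gives a smooth Fano fourfold $V$ with $(-K_V)^4=13$ and $h^0(-K_V)=6$.
\item[(b)] (Xie \cite[Theorem 1.1, Corollary 1.2]{Xi}.) The base scheme of $|-K_V|$ is a smooth curve, and a general member is smooth.
\item[(c)] (\cite[Chapter VI]{DO}, see also \cite{CCF}.) Define a form on $H^2(U,\ZZ)$ by $(H,H)=3$, $(H,E_i)=0$ and $(E_i,E_j)=-\delta_{ij}$. Then $\kappa^\perp$ is the negative definite $E_8$ lattice. Its Weyl group $W$ is generated by permutations and a standard Cremona transformation. Each element of $W$ is induced by an isomorphism in codimension one between $U$ and the blow-up of $\PP^4$ at another $8$ general points.
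\end{itemize}

Let $X\in|-K_V|$ be general. By (b) and the Lefschetz theorem, it is a Calabi--Yau threefold with $H^2(X)=H^2(V)$. Each of the $36$ planes in (a) has $-K_V|_{\PP^2}=\OO(1)$ and is not contained in $X$. So $X$ meets it transversally along a line. The pull back of $X$ to $\widehat U$ is thus the blow-up of $X$ along $36$ lines, and it meets each fiber $\PP^2$ of $\widehat U\to U$ in a line. Hence its image $Y\in|-K_U|$ contains each $C\in\mathcal C$ and has multiplicity one at every point of $C$.

So $Y$ is a Calabi--Yau threefold, and $X$ is obtained from $Y$ by flopping the $(-1,-1)$-curves $C\in\mathcal C$. We identify the real second cohomology groups of $U$, $V$, $X$ and $Y$. They have the basis $H,E_1,\dots,E_8$.

\subsection{The upper bound on $Y$}\

We have $E_i^4=-1$, $c_2(U)=10H^2+2\sum E_i^2$ and $c_2(Y)=c_2(U)|_Y$. So, on $Y$,
$$H^3=5,\quad E_i^3=3,\quad c_2(Y)\cdot H=50,\quad c_2(Y)\cdot E_i=6,$$
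and the mixed products vanish. Testing against curves in $E_i\cap Y$ and against the $28$ lines, we see that a K\"ahler class is a positive multiple of $v=H-\sum m_iE_i$ with $m_i>0$ and $m_i+m_j<1$ for $i\ne j$. The mean $m$ of the $m_i$ lies in $(0,1/2)$, and by convexity
$$\frac{v^3}{(c_2(Y)\cdot v)^3}\le\frac{5-24m^3}{(50-48m)^3}.$$
The derivative of the right hand side has the sign of $1-5m^2$. So its maximum is
$$\frac1{10\,(50-48/\sqrt5)^2}<\frac1{10\cdot28^2}=\frac1{7840}.$$

\subsection{The lower bound on $X$}\

An isomorphism in codimension one between smooth Fano varieties is an isomorphism. So, by (c), each element of $W$ is induced by an isomorphism between $V$ and the fourfold constructed from another $8$ general points. The intersection numbers of $H$, $E_i$ and $c_2(V)$ do not depend on the points, and $c_2(X)=c_2(V)|_X$. Hence the cubic form and the linear form $c_2$ of $X$ are $W$-invariant.

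For $y\in\kappa^\perp\otimes\RR$, put $|y|^2=-(y,y)$. The group $W$ acts irreducibly on this space and contains $-1$. So, on $X$, we have $c_2\cdot y=\kappa^2\cdot y=y^3=0$, and $\kappa\cdot y^2$ is a constant multiple of $|y|^2$. For $y=E_1-E_2$ we have $|y|^2=2$, and $\kappa\cdot y^2=-18$ on $Y$. Therefore, on $X$,
$$\kappa\cdot y^2=-18+\sum_{C\in\mathcal C}(y\cdot C)^2=-18+12+2=-4 .$$
By (a), $\kappa^3=13$ on $X$ and $h^0(X,\kappa)=5$. So $c_2(X)\cdot\kappa=34$ by Riemann--Roch. We obtain, for all $y\in\kappa^\perp\otimes\RR$,
\begin{equation}\label{e8}
(\kappa+y)^3=13-6|y|^2,\qquad c_2(X)\cdot(\kappa+y)=34 .
\end{equation}

Consider the plane in $V$ which replaces the line through the first two points. The degree of a class $x$ on a line in this plane is
$$-(x,\;H/3-E_1-E_2)=(x,\;\kappa/3+\alpha),\qquad\alpha=-2H+E_1+E_2+\sum_iE_i .$$
Here $\alpha$ is a root of $\kappa^\perp$. Since $W$ is transitive on the $240$ roots, $V$ contains such a plane for every root $\alpha$, and $X$ contains a line of each of them. As $(\kappa,\kappa)=3$, a K\"ahler class on $X$ is thus a positive multiple of $u=\kappa+y$ with $|(y,\alpha)|<1$ for all roots $\alpha$.

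These inequalities define the interior of the Voronoi cell of $E_8$, and the covering radius of $E_8$ is $1$ (\cite[Chapters 4 and 21]{CS}). So $|y|\le1$, and \eqref{e8} gives
$$\frac{u^3}{(c_2(X)\cdot u)^3}\ge\frac7{34^3}>\frac1{5615}.$$
This proves Theorem \ref{gap}.

\begin{thebibliography}{BCLR}

\bibitem[Be]{Be} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017), 743--841.

\bibitem[BCLR]{BCLR} C. Brodie, A. Constantin, A. Lukas, F. Ruehle, \emph{Flops for complete-intersection Calabi--Yau threefolds}, J. Geom. Phys. 186 (2023).

\bibitem[CCF]{CCF} C. Casagrande, G. Codogni, A. Fanelli, \emph{The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. 32 (2019); arXiv:1707.09152.

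\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DO]{DO} I. Dolgachev, D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).

\bibitem[Fr]{Fr} R. Friedman, \emph{On threefolds with trivial canonical bundle}, Proc. Sympos. Pure Math. 53 (1991), 103--134.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Cubic forms in 14 variables}, Invent. Math. 170 (2007), 199--230.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003), 499--513.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu 1 (2002), 467--476.

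\bibitem[Le]{Le} N.-H. Lee, \emph{Calabi--Yau construction by smoothing normal crossing varieties}, arXiv:math/0604596.

\bibitem[LO]{LO} N.-H. Lee, K. Oguiso, \emph{Connecting certain rigid birational non-homeomorphic Calabi--Yau threefolds via Hilbert scheme}, arXiv:math/0703315.

\bibitem[Og1]{Og1} K. Oguiso, \emph{On certain rigid fibered Calabi--Yau threefolds}, Math. Z. 221 (1996), 437--448.

\bibitem[Og2]{Og2} K. Oguiso, \emph{On the complete classification of Calabi--Yau threefolds of type $III_0$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[OS]{OS} K. Oguiso, J. Sakurai, \emph{Calabi--Yau threefolds of quotient type}, Asian J. Math. 5 (2001), 43--77.

\bibitem[ST]{ST} J. H. Silverman, J. Tate, \emph{Rational points on elliptic curves}, Springer, 1992.

\bibitem[SD]{SD} H. P. F. Swinnerton-Dyer, \emph{Two special cubic surfaces}, Mathematika 9 (1962), 54--56.

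\bibitem[Xi]{Xi} Z. Xie, \emph{Anticanonical geometry of the blow-up of $\PP^4$ in 8 points and its Fano model}, Math. Z. 302 (2022); arXiv:2111.02084.

\end{thebibliography}

\end{document}
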